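# Discrete Zariski-dense subgroups of solvable groups and Hilbert's tenth problem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a Zariski-connected linear-algebraic group over a local field $k$. Besides the Zariski topology, $G(k)$ has a locally compact topology. When does it contain a subgroup which is dense in the first topology and discrete in the second?

Winkelmann [14] set out to find exact criteria. In characteristic zero he succeeded for non-solvable groups, where the condition is that $G(k)$ is not amenable, and for solvable $p$-adic groups. For solvable groups over $\mathbb R$, $\mathbb C$ and $\mathbb F_q((t))$ he obtained obstructions and examples, but no general criterion. To our knowledge these cases have remained open.

We show that over $\mathbb C$ and $\mathbb F_q((t))$ no effective criterion exists, and that over $\mathbb R$ the question contains the inverse Galois problem. The main result is:

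**Theorem 1.** *Let $k$ be $\mathbb C$ or a local field of positive characteristic. There is no algorithm which decides whether a given Zariski-connected solvable $k$-group admits a discrete Zariski-dense subgroup. This remains true for groups of a suitable fixed dimension which are*

*(i) unipotent, metabelian and defined over $L=\mathbb Q(2^{1/6},e^{2\pi i/12})$, if $k=\mathbb C$;*

*(ii) defined and split over the prime field, if $\operatorname{char}(k)>0$.*

The reason is that the existence of such a subgroup can express any Diophantine condition over $\mathbb Q$. For $P\in\mathbb Z[t,x_1,\dots,x_m]$ put
$$S(P)=\{t\in\mathbb Q:\ P(t,x)=0\text{ for some }x\in\mathbb Q^m\}.$$
For $k=\mathbb C$ we prove the following.

**Theorem 2.** *Given $P$, one can compute commuting nilpotent $n\times n$ matrices $A(t),B(t)$ over $L[t]$ with the following property. For $t\in\mathbb C$ let $G_t=\mathbb C^2\ltimes\mathbb C^n$, where $(a,b)$ acts by $\exp(aA(t)+bB(t))$. Then $G_t$ admits a discrete Zariski-dense subgroup if and only if $t\in S(P)$.*

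By [2], every recursively enumerable subset of $\mathbb Q$ has the form $S(P)$. Thus there is, for instance, an algebraic family of unipotent groups $G_t$ in which a discrete Zariski-dense subgroup exists exactly when $t$ is a prime number. One cannot replace $\mathbb C^2$ by $\mathbb C$: a unipotent group $\mathbb C\ltimes\mathbb C^n$ is defined over $\mathbb Q$ by the Jordan normal form, so it always has such a subgroup.

For complex unipotent groups, [14, Th. 2] translates the problem into the existence of a suitable real subgroup with a $\mathbb Q$-form. Our result shows that this condition cannot be tested.

In positive characteristic the mechanism is different, but it is again equations over $\mathbb Q$ which appear. Let $U_4$ be the group of unipotent upper triangular $4\times4$ matrices.

**Theorem 3.** *Given $P$, one can compute a split torus $T$, a power $U$ of $U_4$, and for each positive integer $t$ an action of $T$ on $U$ defined over $\mathbb Z$, with the following property. Let $G_t=T\ltimes U$ and let $k$ be any local field of positive characteristic. Then $G_t(k)$ admits a discrete Zariski-dense subgroup if and only if $t\in S(P)$.*

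For unipotent groups in positive characteristic, where [14] gives only examples, there is a complete answer.

**Theorem 4.** *Let $k$ be a local field of positive characteristic, $U$ a Zariski-connected unipotent $k$-group and $U_s$ its maximal $k$-split subgroup. The following are equivalent.*

*(i) $U(k)$ admits a discrete Zariski-dense subgroup.*

*(ii) Every word map $w(x_1,\dots,x_n,y):U^{n+1}\to U$ which is invariant under $y\mapsto yu$, $u\in U_s$, is independent of $y$.*

*In particular every $k$-split unipotent group admits such a subgroup. A commutative $U$ does so if and only if $U$ and $U_s$ have the same exponent.*

Finally, for $k=\mathbb R$ we obtain:

**Theorem 5.** *For every finite group $F$ there is an explicit $\mathbb Q$-split metabelian group $G_F$ such that $G_F(\mathbb R)$ admits a discrete Zariski-dense subgroup if and only if $F$ is the Galois group of a totally real extension of $\mathbb Q$. All the groups $G_F(\mathbb R)$ admit such a subgroup if and only if every finite group is a Galois group over $\mathbb Q$.*

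Theorem 1 uses the recent solution of Hilbert's tenth problem over $\mathbb Q$, contained in the preprints [9] and [2]. Theorems 2 to 5 are independent of it. We do not know whether the real problem is decidable, nor whether Theorem 1(i) holds for two-step nilpotent groups.

Our conventions are those of [3] and [14]. Algebraic groups are linear and smooth. Topological terms without the prefix "Zariski-" refer to the locally compact topology. Character groups are written additively.

## 2. Preparations

**Theorem A.** *(i) (OpenAI [9]; see also [2].) No algorithm decides whether a polynomial with integer coefficients has a rational zero.*

*(ii) (Bhargava–Burungale [2, Cor. 1.2(1)].) Every recursively enumerable subset of $\mathbb Q$ is of the form $S(P)$.*

Theorem 1 follows from Theorems 2 and 3 on choosing $P$ such that $S(P)$ is a non-recursive set of positive integers. If the dimension is not fixed, part (i) suffices.

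We shall use that if $\Gamma$ is Zariski-dense in a Zariski-connected group $G$, then $[\Gamma,\Gamma]$ is Zariski-dense in $[G,G]$ (see [3, §2]). We also need the following.

**Theorem B** (Malcev [7], see [11, Ch. II]). *Let $G$ be a simply connected nilpotent real Lie group. If $\Gamma\subset G$ is a discrete subgroup, the $\mathbb Q$-span of $\log\Gamma$ is a $\mathbb Q$-form of a real subalgebra of the Lie algebra of $G$. Every $\mathbb Q$-form of a real subalgebra arises in this way.*

**Definition.** Let $M$ be a finite-dimensional complex vector space. A $\mathbb Q$-subspace $N\subset M$ is *quasi-discrete* if $N\otimes_{\mathbb Q}\mathbb R\to M$ is injective. It is a *skeleton* of $M$ if in addition it spans $M$ over $\mathbb C$.

Subspaces of quasi-discrete spaces are quasi-discrete. A skeleton satisfies
$$\dim_{\mathbb C}M\le\dim_{\mathbb Q}N\le2\dim_{\mathbb C}M .$$

**Lemma 1.** *A complex unipotent group admits a discrete Zariski-dense subgroup if and only if its Lie algebra has a skeleton which is closed under the bracket.*

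*Proof.* The algebraic subgroups are the exponentials of the complex subalgebras, and the complex span of a $\mathbb Q$-subalgebra is a complex subalgebra. Now apply Theorem B. $\square$

The next lemma lets us control the dimension of a skeleton.

**Lemma 2.** *Let $M=M^+\oplus M^-$ and let $\theta$ act on $M^\pm$ by $\pm\sqrt2$. Let $w_1,\dots,w_d\in M$ have components $w_j^\pm$, and let $N$ be the $\mathbb Q$-span of the $w_j$ and $\theta w_j$.*

*(i) If both families $(w_j^+)$ and $(w_j^-)$ are $\mathbb R$-independent, then $N$ is quasi-discrete.*

*(ii) If $N$ is quasi-discrete and the $w_j$ are independent over the field $\mathbb Q(\theta)$, then both families are $\mathbb R$-independent.*

*(iii) If the $w_j^+$ are $\mathbb R$-independent, then the $w_j$ are independent over $\mathbb Q(\theta)$.*

*Proof.* The $2d$ vectors $w_j,\theta w_j$ have the same real span as the $2d$ vectors $w_j^+,w_j^-$. This gives (i) and (ii). For (iii), project a relation to $M^+$. $\square$

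## 3. A problem in linear algebra

We first express Diophantine equations by invariant skeletons. Describing a variety by linear conditions on a tensor of rank one is a familiar device; compare Reineke [12].

**Proposition 1.** *Given $P$, one can compute a space $M=\mathbb C^\mu$ and finitely many matrices $X_j(t)$ over $\mathbb Z[\sqrt2,i][t]$ such that, for $t\in\mathbb C$, the $X_j(t)$ have a common invariant skeleton if and only if $t\in S(P)$.*

*Proof.* By adding unknowns, replace $P=0$ by a system of equations of degree at most two,
$$\sum_{a,b=0}^{2m}c_{jab}(t)\,x_ax_b=0,\qquad x_0=1,$$
with $m\ge1$ and $c_{jab}\in\mathbb Z[t]$. Let $E$ be the space of symmetric rational matrices with indices $0,\dots,2m$, and put $\ell_j(y)=\sum c_{jab}(t)y_{ab}$ for $y\in E_{\mathbb C}$. The equations then read $\ell_j(xx^{\top})=0$.

Put $M=M_0\oplus M_1\oplus M_2\oplus M_3$, where $M_0=M_2=\mathbb C$ and
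$$M_1=M_1^+\oplus M_1^-=(E_{\mathbb C}\oplus\mathbb C)\oplus E_{\mathbb C},\qquad M_3=M_3^+\oplus M_3^-=\mathbb C^{2m+1}\oplus\mathbb C^{m+1}.$$
Let $e_0,\dots,e_{2m}$ be the standard basis of $\mathbb C^{2m+1}$. Define complex-linear maps
$$\begin{aligned}
\sigma&:M_1\to E_{\mathbb C},&\sigma(z,c,z')&=z+z',\\
\kappa&:\mathbb C^{2m+1}\to\mathbb C^{m+1},&\kappa(\xi)&=(\xi_0,\ \xi_1+i\xi_2,\ \dots,\ \xi_{2m-1}+i\xi_{2m}),\\
\iota&:\mathbb C^{2m+1}\to M_3,&\iota(\xi)&=(\xi,\kappa(\xi)).
\end{aligned}$$
The $X_j(t)$ are the following maps, for all values of the indices, each extended by zero on the other summands.

- The identity of each $M_\nu$, and the operators $\theta$ of Lemma 2 on $M_1$ and on $M_3$.
- The identity $M_0\to M_2$.
- The maps $M_0\to M_3$ sending $1$ to $\iota(e_a)$ and to $\iota(te_1)$.
- The maps $M_1\to M_2$ sending $w$ to $\sigma(w)_{ab}$.
- The maps $M_1\to M_3$ sending $w$ to $\iota(\sigma(w)e_a)$ and to $\iota(\ell_j(\sigma(w))e_1)$.

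*Suppose that $t\in S(P)$.* Let $x$ be a rational solution with $x_0=1$, and let $y=xx^\top$. Put $N_0=\mathbb Q$ and $N_2=\mathbb Q(i)$. Let $N_1$ be the $\mathbb Q(\theta)$-span of $(iy,1,iy)$ and of the vectors $(z,0,z)$, $z\in E$. Let $N_3$ be the $\mathbb Q(\theta)$-span of $\iota(ix)$ and the $\iota(e_a)$.

The map $\kappa$ sends $\mathbb R^{2m+1}$ bijectively onto $\mathbb R\times\mathbb C^m$, and $\kappa(ix)$ lies outside this space. Also $iy\notin E_{\mathbb R}$. Hence $N_1$ and $N_3$ are quasi-discrete by Lemma 2(i), and they clearly span $M_1$ and $M_3$ over $\mathbb C$. Moreover $\sigma(N_1)=E+\mathbb Q\,iy$. The columns of $y$ are rational multiples of $x$, and $\ell_j(y)=0$. Thus $\bigoplus N_\nu$ is an invariant skeleton.

*Conversely, let $N$ be an invariant skeleton.* Then $N=\bigoplus N_\nu$, with $N_\nu$ a skeleton of $M_\nu$. After multiplying $N$ by a scalar we may assume $1\in N_0$. Then $1\in N_2$.

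Let $w_1,\dots,w_d$ be a $\mathbb Q(\theta)$-basis of $N_1$. The $w_j^+$ span $M_1^+$ over $\mathbb C$, so $d>\dim E$. By Lemma 2(ii) the $w_j^-$ are $\mathbb R$-independent. They lie in the real span of $N_1$, and $\sigma$ is injective on $M_1^-$. Hence the real span of $\sigma(N_1)$ has dimension greater than $\dim E$, and some $z\in\sigma(N_1)$ is not real. The entries of $z$ lie in $N_2$. Therefore $N_2=\mathbb Q\oplus\mathbb Q\tau$ with $\tau\notin\mathbb R$, and
$$z=z'+\tau y,\qquad z',y\in E,\quad y\ne0 .$$

Next consider $\Lambda=\iota^{-1}(N_3)$. It is quasi-discrete and contains $\mathbb Q^{2m+1}$. Apply Lemma 2(iii) and (ii) to the image under $\iota$ of a basis of $\Lambda$. It follows that $\kappa$ is injective on the real span of $\Lambda$. We claim:
$$\text{if }\xi\in\Lambda\text{ and }\xi_0=0,\text{ then }\xi\in\mathbb Q^{2m+1}.\tag{1}$$
Indeed, $\kappa(\xi)=\kappa(\eta)$ for some $\eta\in\mathbb R^{2m+1}$. By injectivity $\xi=\eta$ is real, and quasi-discreteness makes it rational.

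We apply (1) three times. First, $te_1\in\Lambda$, so $t\in\mathbb Q$.

Secondly, $\tau yv\in\Lambda$ for all $v\in\mathbb Q^{2m+1}$. Hence $(yv)_0=0$ implies $yv=0$. The image of $y$ is thus a line spanned by a rational vector $x$ with $x_0=1$. Since $y$ is symmetric, it is a non-zero multiple of $xx^\top$.

Thirdly, $\ell_j(z)e_1\in\Lambda$, so $\ell_j(z')+\tau\ell_j(y)\in\mathbb Q$. As $t$ is rational, so are $\ell_j(z')$ and $\ell_j(y)$. Hence $\ell_j(y)=0$ for all $j$, and $t\in S(P)$. $\square$

## 4. A number-theoretical construction

In the group of Theorem 2, a discrete subgroup could a priori induce any rational structure on the factor $\mathbb C^2$. We now construct a binary form which singles out one of them.

Let $R=\mathbb C[x,y]$, graded by degree. Let $\alpha=2^{1/3}$ and $\omega=e^{2\pi i/3}$, and put
$$\begin{aligned}
\Psi&=y^5x^4(x-y)^3\,(x-\alpha y)^2(x-\omega\alpha y)^2\,(x-y-\alpha y)(x-y-\omega\alpha y),\\
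\Phi&=y^5x^4(x-y)^3\,(x^3-2y^3)^2\,\big((x-y)^3-2y^3\big).
\end{aligned}$$
Their degrees are $18$ and $21$, and $\Phi=\operatorname{lcm}(\Psi,\overline\Psi)$. Let $D$ be the divisor of $\Psi$ on $\mathbb P^1$, with coordinate $z=x/y$.

**Lemma 3.** *Let $g\in PGL_2(\mathbb C)$. If the divisor $\max(gD,\overline{gD})$ is defined over $\mathbb Q$, then $g\in PGL_2(\mathbb Q)$.*

*Proof.* Let $\Omega_s$ be the set of points of multiplicity at least $s$ in this divisor. Each $\Omega_s$ is a Galois-stable set of algebraic points. The sets $\Omega_5$, $\Omega_4\setminus\Omega_5$ and $\Omega_3\setminus\Omega_4$ have at most two elements each. Hence $\Omega_3\subset\mathbb P^1(K)$, where $K$ is the compositum of all quadratic fields. As $\Omega_3$ contains $g\infty$, $g0$ and $g1$, we get $g\in PGL_2(K)$.

Let $C_0=\{\alpha,\omega\alpha,\omega^2\alpha\}$ and $C_1=C_0+1$. The group $\operatorname{Gal}(\overline{\mathbb Q}/K)$ acts on each of these sets as a cyclic group of order three. So $gC_0$ and $gC_1$ are orbits of this group, disjoint from $\Omega_3$ and from each other.

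The set $\Omega_2\setminus\Omega_3$ consists of $g\alpha$, $g(\omega\alpha)$ and their complex conjugates. It is thus a single orbit of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$, has at most four elements, and contains $gC_0$. Since $K/\mathbb Q$ is Galois, its cardinality is divisible by three. Hence it equals $gC_0$. The same argument then gives $\Omega_1\setminus\Omega_2=gC_1$.

Now let $\gamma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ and $h=g^{-1}\gamma(g)\in PGL_2(K)$. As $C_0,C_1,gC_0,gC_1$ are Galois-stable, $h$ preserves $C_0$ and $C_1$. It commutes with $\operatorname{Gal}(\overline{\mathbb Q}/K)$, so it acts on both sets by even permutations. Therefore
$$h(z)=\omega^az=1+\omega^b(z-1)$$
for some $a,b$, and $h$ is the identity. Hence $g$ is defined over $\mathbb Q$. $\square$

**Lemma 4.** *(i) For every $j$, the image of $\mathbb Q[x,y]_j$ in $(R/\Psi R)_j$ is quasi-discrete.*

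*(ii) Let $v_1,v_2$ be a basis of $R_1$ and let $j\ge36$. If the image of $\mathbb Q[v_1,v_2]_j$ in $(R/\Psi R)_j$ is quasi-discrete, then $v_1,v_2\in c\,\mathbb Q[x,y]_1$ for some $c\in\mathbb C^*$.*

*Proof.* Write $\Psi=\Psi'(v_1,v_2)$, and let $\Phi'$ be a real least common multiple of $\Psi'$ and $\overline{\Psi'}$. The kernel of the map $f\mapsto f(v_1,v_2)\bmod\Psi$ on real forms of degree $j$ consists of the multiples of $\Phi'$. The image of the rational forms is quasi-discrete if and only if this kernel is spanned by rational forms. Taking $(v_1,v_2)=(x,y)$ gives (i).

In (ii) we have $j\ge\deg\Phi'$. So $\Phi'$ is the greatest common divisor of a set of rational forms, and its divisor is defined over $\mathbb Q$. This divisor is $\max(gD,\overline{gD})$ for $g=(v_1:v_2)$. Now apply Lemma 3. $\square$

## 5. Complex metabelian groups

Gelfand and Ponomarev [5] showed that two commuting nilpotent matrices can encode any finite set of matrices up to conjugacy. We need an encoding which also respects skeletons.

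Let $X_1,\dots,X_r$ be endomorphisms of $M=\mathbb C^\mu$. List all words of length at most $\mu+1$ in the $X_j$, including the empty word, and let $Y_0,\dots,Y_e$ be their values. Put $d=e+21$ and $d'=e+37$. Define a linear map $\pi:R_d\to\operatorname{End}(M)$ by
$$\pi(\Phi x^jy^{e-j})=Y_j\qquad(0\le j\le e),$$
and by $\pi=0$ on a fixed complement of $\Phi R_e$ defined over $\mathbb Q$. Consider the graded $R$-modules
$$\mathfrak m'=R/(\Psi R+R_{>d'}),\qquad \mathfrak m''=\bigoplus_{j<d}(R_j\otimes M)\ \oplus\ M .$$
The last summand of $\mathfrak m''$ has degree $d$. We regard $\mathfrak m''$ as a quotient of $R\otimes M$, by means of $f\otimes m\mapsto\pi(f)m$ in degree $d$.

Put $\mathfrak m=\mathfrak m'\oplus\mathfrak m''$ and $\mathfrak g=R_1\ltimes\mathfrak m$. Here $R_1$ and $\mathfrak m$ are abelian, and $[v,m]=vm$.

**Proposition 2.** *The Lie algebra $\mathfrak g$ has a skeleton closed under the bracket if and only if the $X_j$ have a common invariant skeleton in $M$.*

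*Proof.* Let $N\subset M$ be an invariant skeleton. Take the direct sum of $\mathbb Q[x,y]_1\subset R_1$, the image of $\mathbb Q[x,y]$ in $\mathfrak m'$, and
$$\bigoplus_{j<d}(\mathbb Q[x,y]_j\otimes N)\oplus N\subset\mathfrak m''.$$
It is a skeleton by Lemma 4(i). It is closed under the bracket because $\pi(\mathbb Q[x,y]_d)$ preserves $N$.

Conversely, let $\mathfrak h\subset\mathfrak g$ be a skeleton closed under the bracket. Let $V$ be its projection to $R_1$, and let $\mathfrak n=\mathfrak h\cap\mathfrak m$. Then $V\mathfrak n\subset\mathfrak n$.

We first determine $V$. The space $[\mathfrak h,\mathfrak h]\subset\mathfrak n$ spans $[\mathfrak g,\mathfrak g]=\mathfrak m_{\ge1}$ over $\mathbb C$. A $\mathbb Q$-vector space is not a finite union of proper subspaces. Hence there is $n\in[\mathfrak h,\mathfrak h]$ whose component $n_1\in\mathfrak m'_1=R_1$ is coprime to $\Psi$.

Let $v_1,v_2\in V$ be any two $\mathbb C$-independent vectors, and let $f$ be a rational form of degree $d'-1\ge36$. For reasons of degree, $f(v_1,v_2)n\in\mathfrak n$ is the class of $f(v_1,v_2)n_1$ in $\mathfrak m'_{d'}$. Multiplication by $n_1$ is injective on $R/\Psi R$, so Lemma 4(ii) applies to $v_1,v_2$. Two pairs with a common vector give the same $c$ up to $\mathbb Q^*$. Consequently
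$$V=c\,\mathbb Q[x,y]_1 .$$

Thus $\mathfrak n$ has codimension two in $\mathfrak h$, and therefore spans $\mathfrak m$ over $\mathbb C$. Its projection $N^{(0)}$ to $\mathfrak m''_0=M$ spans $M$. Let $u\in\mathfrak n$ have projection $u_0\in N^{(0)}$. Since $\Phi$ annihilates $\mathfrak m'$, the space $\mathfrak n$ contains
$$c^d\,\Phi x^jy^{e-j}\,u=c^d\,Y_ju_0\in\mathfrak m''_d=M .$$
Hence $\sum_jY_jN^{(0)}$ is quasi-discrete.

Let $N^{(s)}$ be the sum of the images of $N^{(0)}$ under all words of length at most $s$. We have shown that $N^{(0)}\subset\dots\subset N^{(\mu+1)}$ are skeletons. Their dimensions lie between $\mu$ and $2\mu$. So $N^{(s)}=N^{(s+1)}$ for some $s\le\mu$, and this skeleton is invariant. $\square$

*Proof of Theorem 2.* Apply the construction to the matrices of Proposition 1. Let $A(t)$ and $B(t)$ be multiplication by $x$ and $y$ on $\mathfrak m$. In a basis independent of $t$, their entries lie in $L[t]$. The Lie algebra of $G_t$ is $\mathfrak g$, so the theorem follows from Lemma 1 and Propositions 1 and 2. $\square$

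## 6. Solvable groups in positive characteristic

Here we pass through a problem of projective geometry.

**Definition.** A *ray system* consists of a finite set $I$ and a finite list of conditions, written $y_i\sim z_l$, with $i,l\in I$ and $y,z\in\mathbb Z^2\setminus\{0\}$. A *solution* is a family of injective linear maps $a_i:\mathbb Q^2\to A$ into a $\mathbb Q$-vector space such that $a_i(y)\in\mathbb Q_{>0}\,a_l(z)$ for every condition.

The next lemma is a variant of von Staudt's constructions. These were connected with Hilbert's tenth problem over $\mathbb Q$ by Sturmfels [13].

**Lemma 5.** *Given $P$ and a positive integer $t$, one can compute a ray system which has a solution if and only if $t\in S(P)$. The set $I$ and the number of conditions do not depend on $t$.*

*Proof.* Write each unknown of $P$ as a difference of two positive ones. Move negative terms to the other side and add $1$ to both sides. Introduce an unknown for each step in the evaluation of the two sides, and replace each multiplication $\zeta=\xi\eta$ by
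$$(\xi+\eta+1)^2+1=2\zeta+(\xi+1)^2+(\eta+1)^2 .$$
After splitting these into steps as well, we have an equivalent system in positive rational unknowns. It consists of relations of three kinds:
$$\xi=c\ \ (c=1\text{ or }c=t),\qquad\quad \xi=\eta+\zeta,\qquad\quad \zeta=\xi^2\text{ with }\xi>1 .$$

Let $I$ consist of an index $0$, the unknowns, and the relations of the last two kinds. In a solution we identify $\mathbb Q^2$ with its image under $a_0$. The other maps may be rescaled by positive rationals.

For each unknown $\xi$ impose $(1,0)_\xi\sim(1,0)_0$ and $(0,1)_\xi\sim(0,1)_0$. These say that, after rescaling, $a_\xi=\operatorname{diag}(1,\xi)$ for a positive rational number, which we also call $\xi$. The relation $\xi=c$ is then expressed by $(1,1)_\xi\sim(1,c)_0$.

For a relation $e$ of the form $\xi=\eta+\zeta$, impose
$$(1,0)_e\sim(2,1)_\zeta,\quad(0,1)_e\sim(0,1)_0,\quad(1,1)_e\sim(1,1)_\xi,\quad(1,-1)_e\sim(1,-1)_\eta .$$
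The first two conditions say that, after rescaling, $a_e(1,0)=(1,\zeta/2)$ and $a_e(0,1)=(0,h)$ with $h>0$. The others say $\zeta/2+h=\xi$ and $\zeta/2-h=-\eta$. Such an $h$ exists if and only if $\xi=\eta+\zeta$.

For a relation $e$ of the third kind, impose
$$(1,0)_e\sim(1,1)_\xi,\quad(0,1)_e\sim(1,-1)_\xi,\quad(1,1)_e\sim(1,1)_0,\quad(1,-1)_e\sim(1,1)_\zeta .$$
Now $a_e(1,0)=(1,\xi)$ and $a_e(0,1)=h(1,-\xi)$ with $h>0$. The third condition says $h=(\xi-1)/(\xi+1)$, which is positive exactly if $\xi>1$. The fourth then says $\zeta=\xi^2$. $\square$

We now attach a group to a ray system. Let $T$ be the split torus whose character group $X$ is the direct sum of two copies of $\mathbb Z^2$ for each $i\in I$. We write $y_i$ and $y'_i$ for the two copies of $y\in\mathbb Z^2$.

Label the elements of $I$ and the conditions by distinct integers $j\ge3$. To each label we attach two triples of characters.

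- If $j$ labels $i\in I$, let $\tau_j=\big((-2,-j)_i,(1,0)_i,(0,1)_i\big)$, and let $\tau'_j$ be the same triple in the primed copy.
- If $j$ labels $y_i\sim z_l$, let $\tau_j=(y_i,2y_i,jy_i)$ and $\tau'_j=(z'_l,2z'_l,jz'_l)$.

A triple $(\chi_1,\chi_2,\chi_3)$ defines an action of $T$ on $U_4$ in which the entry $(a,b)$ has weight $\chi_a+\dots+\chi_{b-1}$. Let $U$ be the product of one copy of $U_4$ for each $\tau_j$ and each $\tau'_j$, and put $G=T\ltimes U$.

The labels serve to tell the triples apart. For $\tau=(\chi_1,\chi_2,\chi_3)$ let
$$\operatorname{Rel}(\tau)=\Big\{\nu\in\mathbb Z^3:\ \sum\nu_a\chi_a=0\Big\}.$$
Then $\operatorname{Rel}(\tau_j)=\operatorname{Rel}(\tau'_j)$. This group is $\mathbb Z(1,2,j)$ in the first case and $(1,2,j)^\perp$ in the second.

**Lemma 6.** *Let $\tau$ arise from $\tau_h$ or $\tau'_h$ by a permutation of the entries. If $h\ne j$ or the permutation is non-trivial, then $\operatorname{Rel}(\tau)\not\subset\operatorname{Rel}(\tau_j)$.*

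*Proof.* The permutations of the vectors $(1,2,h)$, $h\ge3$, are pairwise non-proportional. This settles the case of equal ranks. A group of rank two is not contained in one of rank one. In the remaining case, note that two vectors with positive entries are not orthogonal. $\square$

The next proof builds on Winkelmann's obstruction [14, Prop. 3], which concerns one-dimensional subgroups generated by commutators. We isolate two-dimensional subgroups, and obtain a proportionality of valuations in place of a contradiction.

**Proposition 3.** *Let $k$ be a local field of characteristic $p>0$. Then $G(k)$ admits a discrete Zariski-dense subgroup if and only if the ray system has a solution.*

*Proof.* Let $v$ be the valuation of $k$.

*Suppose that $\Gamma\subset G(k)$ is discrete and Zariski-dense.* Its image $\Delta$ in $T(k)$ is Zariski-dense. All characters in our triples are non-zero, so $[G,G]=U$. Hence there is $u\in\Gamma\cap U(k)$ whose superdiagonal entries are non-zero in every factor.

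If three elements of $U_4$ have superdiagonals $x,y,z\in k^3$, their commutator $[[\cdot,\cdot],\cdot]$ is central, with upper right entry
$$x_1y_2z_3-x_2y_1z_3-x_2y_3z_1+x_3y_2z_1 .$$
Regard a triple $\tau=(\chi_1,\chi_2,\chi_3)$ as the ring homomorphism $\mathbb Z[\Delta^3]\to k$ with
$$\tau(\delta_1,\delta_2,\delta_3)=\chi_1(\delta_1)\chi_2(\delta_2)\chi_3(\delta_3),$$
and write $\tau^{abc}=(\chi_a,\chi_b,\chi_c)$. Take commutators of three $\Gamma$-conjugates of $u$, and then products of these commutators and their inverses. For every $f\in\mathbb Z[\Delta^3]$ this gives an element $c(f)\in\Gamma$ in the centre of $U$. Its coordinate in the factor belonging to $\tau$ is
$$u_\tau\cdot\big(\tau^{123}-\tau^{213}-\tau^{231}+\tau^{321}\big)(f),\tag{2}$$
where $u_\tau\ne0$ is the product of the superdiagonal entries of $u$ in this factor.

Fix a label $j$. Let $\tau$ be any of the permuted triples occurring in (2), in any factor, other than $\tau_j$ and $\tau'_j$. By Lemma 6, choose $\nu\in\operatorname{Rel}(\tau)\setminus\operatorname{Rel}(\tau_j)$. For $\delta\in\Delta$, the element
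$$(\delta^{\nu_1},\delta^{\nu_2},\delta^{\nu_3})-1\in\mathbb Z[\Delta^3]$$
is annihilated by $\tau$. By Zariski-density we can choose $\delta$ so that neither $\tau_j$ nor $\tau'_j$ annihilates it. Let $f_0$ be the product of these elements over all such $\tau$.

For $g\in\Delta^3$, the element $c(f_0g)$ has only two non-zero coordinates. They are fixed non-zero multiples of $\tau_j(g)$ and $\tau'_j(g)$. Since $\Gamma$ is discrete, the group
$$E_j=\{(\tau_j(g),\tau'_j(g)):g\in\Delta^3\}\subset k^*\times k^*$$
has finite intersection with every bounded subset of $k^2$.

In particular, an element of $E_j$ whose two valuations are non-negative has finite order. So the image of $E_j$ under $v\times v$ is a subgroup of $\mathbb Z^2$ meeting the closed first quadrant only in $0$. Such a subgroup lies on a line of negative rational slope. Thus there is $\rho_j\in\mathbb Q_{>0}$ with
$$v(\varepsilon')=-\rho_j\,v(\varepsilon)\qquad\text{for all }(\varepsilon,\varepsilon')\in E_j.\tag{3}$$

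Let $A=\operatorname{Hom}(\Delta,\mathbb Q)$, and define linear maps $a_i:\mathbb Q^2\to A$ by $a_i(y)=v\circ y_i$ for $y\in\mathbb Z^2$.

If $j$ labels $i\in I$, then $E_j$ contains all pairs $(y_i(\delta),y'_i(\delta))$. By (3),
$$v\circ y'_i=-\rho_j\,a_i(y).\tag{4}$$
If $a_i(y)=0$, these pairs form a bounded set. Then $y_i(\Delta)$ is finite, so $y=0$. Hence $a_i$ is injective.

If $j$ labels $y_i\sim z_l$, then $E_j$ contains all pairs $(y_i(\delta),z'_l(\delta))$. So $v\circ z'_l=-\rho_ja_i(y)$. Comparison with (4) for the index $l$ gives $a_i(y)\in\mathbb Q_{>0}\,a_l(z)$. Thus the $a_i$ form a solution.

*Conversely, let a solution be given.* We may assume that the images of the $a_i$ span $A$. Let $A_{\mathbb Z}=\sum_ia_i(\mathbb Z^2)$ and $\Delta=\operatorname{Hom}(A_{\mathbb Z},\mathbb Z)$. Choose multiplicatively independent elements $\lambda_i,\lambda'_i\in k^*$ $(i\in I)$ of positive valuation. Map $\Delta$ to $T(k)$ by
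$$y_i(\delta)=\lambda_i^{\,\delta(a_i(y))},\qquad y'_i(\delta)=(\lambda'_i)^{-\delta(a_i(y))}.$$
Taking valuations shows that this map is injective with discrete image. The image is Zariski-dense: a character trivial on it is zero, since the $\lambda_i,\lambda'_i$ are independent and the $a_i$ are injective.

For each label $j$ define a pair $(s,s')$ as follows. If $j$ labels $i$, take $(\lambda_i,\lambda'_i)$. If $j$ labels $y_i\sim z_l$, write $a_i(y)=mb$ and $a_l(z)=m'b$ with $b\in A_{\mathbb Z}$ and positive integers $m,m'$, and take $(\lambda_i^m,(\lambda'_l)^{m'})$. Put
$$\varepsilon_j=(s,1/s'),\qquad \mathcal O_j=\mathbb F_p[\varepsilon_j,\varepsilon_j^{-1}]\subset k\times k .$$

The ring $\mathcal O_j$ is discrete. Indeed, let $f\neq0$ be a Laurent polynomial over $\mathbb F_p$. If $f$ has a term of degree $\le0$, then $v(f(s))\le0$. Otherwise $v(f(1/s'))<0$. The ring is also Zariski-dense in the affine plane, because $s$ and $s'$ are multiplicatively independent. Hence $U_4(\mathcal O_j)$ is discrete and Zariski-dense in the product of the two factors with label $j$.

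An element $\delta\in\Delta$ multiplies each pair of corresponding matrix entries in these factors by a power of $\varepsilon_j$. So $\Delta$ normalizes $U_4(\mathcal O_j)$, and $\Delta\ltimes\prod_jU_4(\mathcal O_j)$ is discrete and Zariski-dense in $G(k)$. $\square$

Theorem 3 follows from Lemma 5 and Proposition 3. This also completes the proof of Theorem 1.

## 7. Unipotent groups in positive characteristic

**Theorem C** ([4, B.3.4], [8, VI.1]). *Let $U$ be a Zariski-connected unipotent group over a local field $k$ of positive characteristic. Its maximal $k$-split subgroup $U_s$ is normal, and $(U/U_s)(k)$ is compact.*

The first half of the following proof extends the argument of [14, Example 4].

*Proof of Theorem 4.* (i)$\Rightarrow$(ii). Let $\Gamma$ be discrete and Zariski-dense, and let $w$ be invariant under $y\mapsto yu$. For $x\in\Gamma^n$, the morphism $w(x,\cdot)$ factors through $U/U_s$, so it is bounded on $U(k)$. It maps $\Gamma$ into $\Gamma$ and therefore takes finitely many values there. Since $\Gamma$ is Zariski-dense and $U$ is irreducible, it is constant. As $\Gamma^n$ is Zariski-dense in $U^n$, the map $w$ is independent of $y$.

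(ii)$\Rightarrow$(i). Identify the $k$-variety $U_s$ with an affine space, with $e$ as origin, and embed $U$ as a closed subvariety of an affine space. Let $k_0\subset k$ be a countable field of definition for these data. Call a point of $U(k)^n$ *generic* if no non-zero regular function defined over $k_0$ vanishes at it. Proper subvarieties are nowhere dense in $U(k)$. By Baire's theorem, every generic $n$-tuple extends to a generic $(n+1)$-tuple.

Fix a compact neighbourhood $B$ of $e$. Suppose that $\gamma=(\gamma_1,\dots,\gamma_n)$ is generic and generates a group $\Gamma_n$ with $\Gamma_n\cap B=\{e\}$; we start with $n=0$. We shall extend $\gamma$ to an $(n+1)$-tuple with the same properties.

The word maps $U^{n+1}\to U$ form a finitely generated nilpotent group of finite exponent, so there are finitely many of them. Let $w_1,\dots,w_r$ be those which depend on the last variable. Choose $y$ such that $(\gamma,y)$ is generic. By (ii) and genericity, each polynomial map $u\mapsto w_j(\gamma,yu)$ on $U_s$ is non-constant. Choose a $k$-line $\lambda\mapsto u(\lambda)$, with $u(0)=e$, on which all these maps remain non-constant.

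For large $|\lambda|$, no $w_j(\gamma,yu(\lambda))$ lies in $B$. The tuple $(\gamma,yu(\lambda))$ is generic for $\lambda=0$, hence for all but countably many $\lambda$. Choose $\lambda$ with both properties and put $\gamma_{n+1}=yu(\lambda)$. Any remaining word map takes the value $w(\gamma,e)\in\Gamma_n$. Thus $\Gamma_{n+1}\cap B=\{e\}$.

The group $\Gamma=\bigcup\Gamma_n$ is discrete. If $f_1,\dots,f_n\in k_0[U]$ are linearly independent, genericity gives $\det(f_a(\gamma_b))\ne0$. So no non-zero element of $k[U]$ vanishes on $\Gamma$, and $\Gamma$ is Zariski-dense.

Condition (ii) is trivial if $U=U_s$. For commutative $U$ it says that every integer annihilating $U_s$ annihilates $U$. $\square$

## 8. Real metabelian groups

Let $T$ be an $\mathbb R$-split torus acting faithfully on $V=\mathbb R^n$ with non-zero weights, and let $G=T\ltimes V$. Let $X$ be the character group of $T$. Let $W$ be the finite group of automorphisms of $X$ preserving the weights with their multiplicities.

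The classical criteria for lattices in solvable Lie groups ask for a suitable rational structure (see [1]). For our groups the condition takes the following form. The construction from units is classical as well; compare [10] and [14, §12].

**Proposition 4.** *The following are equivalent.*

*(i) $G(\mathbb R)$ admits a discrete Zariski-dense subgroup.*

*(ii) $G(\mathbb R)$ admits a discrete cocompact Zariski-dense subgroup.*

*(iii) Some subgroup $H\subset W$ with $X^H=0$ is isomorphic to the Galois group of a totally real extension of $\mathbb Q$.*

*Proof.* (i)$\Rightarrow$(iii). Let $\Gamma$ be such a subgroup. Since $[G,G]=V$, the group $\Gamma\cap V$ is a lattice in $V$. In a basis of this lattice, the image $\Delta$ of $\Gamma$ in $T$ lies in $GL_n(\mathbb Z)$. Hence its Zariski-closure $T\subset GL_n$ is defined over $\mathbb Q$.

The Galois group of $\mathbb Q$ now acts on $X$ through a subgroup $H\subset W$. Complex conjugation acts trivially, since $T$ splits over $\mathbb R$. So $H$ is the Galois group of a totally real field. On $\Delta$, a character in $X^H$ takes values which are rational and are algebraic units, hence $\pm1$. By Zariski-density the character is zero.

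(iii)$\Rightarrow$(ii). Let $K\subset\mathbb R$ be Galois with group $H$ and ring of integers $\mathcal O$. Let $H$ act on the index set $\Omega$ of a basis of weight vectors, compatibly with its action on the weights. The $H$-equivariant maps $\Omega\to\mathcal O$ form a lattice $\Lambda$ in $\mathbb R^\Omega=V$, because each orbit contributes the Minkowski embedding of the integers of a subfield of $K$. This lattice is preserved by
$$\Delta=\operatorname{Hom}_H(X,\mathcal O^*)\subset\operatorname{Hom}(X,\mathbb R^*)=T(\mathbb R).$$

By Dirichlet's theorem, the logarithmic embedding identifies $\mathcal O^*/\{\pm1\}$ with an $H$-stable lattice in the augmentation ideal $J\subset\mathbb R[H]$. As $X^H=0$, we have
$$\operatorname{Hom}_H(X,J)=\operatorname{Hom}_H(X,\mathbb R[H])=\operatorname{Hom}(X,\mathbb R).$$
So $\log|\cdot|$ maps $\Delta$ with finite kernel onto a lattice in $\operatorname{Hom}(X,\mathbb R)$. Therefore $\Delta\ltimes\Lambda$ is discrete, cocompact and Zariski-dense.

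The implication (ii)$\Rightarrow$(i) is trivial. $\square$

*Proof of Theorem 5.* We may assume $F\ne\{1\}$. Let $X$ be the quotient of $\mathbb Z[F]$ by the multiples of $\sum_{g\in F}g$. Choose distinct integers $m_s\ge2$ for $s\in F\setminus\{1\}$. Take as weights the classes of the elements $g\in F$, with multiplicity one, and the classes of $g+3gs$, with multiplicity $m_s$. These classes are non-zero, pairwise distinct, and generate $X$. Let $G_F$ be the resulting group $T\ltimes V$.

An element of $W$ permutes the weights of multiplicity one, say by $\varphi:F\to F$. The other multiplicities force $\varphi(gs)=\varphi(g)s$. Thus $W=F$, acting by left translations. For a subgroup $H$, the rank of $X^H$ is $[F:H]-1$, which vanishes only for $H=F$. The first assertion now follows from Proposition 4.

The second follows from an observation of Serre [6, Prop. 1]: if all finite groups are Galois groups over $\mathbb Q$, then all are Galois groups of totally real extensions of $\mathbb Q$. $\square$
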